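\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\der}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[Differentiability without corner estimates]{Differentiability of the Dirichlet to Neumann map for polygonal inclusions: a proof without corner estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Beretta, Francini and Vessella on the derivative of the Dirichlet to Neumann map with respect to the vertices of a triangular conductivity inclusion. Earlier proofs depend on an analysis of the singularities of the potential at the vertices. This one only compares the triangle with its dilates and takes two weak limits in Rellich's identity.
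\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the dependence on the triangle $T\subset\om$ of the Neumann data of the solution to
\begin{equation}\label{conductivity}
\left\{\begin{array}{rcl}
\dive((1+(k-1)\chi_{T})\nabla u)&=&0\mbox{ in }\om,\\
u&=&f\mbox{ on }\der\om.
\end{array}\right.
\end{equation}
Beretta, Francini and Vessella \cite[Theorem 2.1]{BFV} showed that these data are differentiable functions of the vertices of $T$. They expressed the derivative as an integral over $\der T$ and bounded the remainder, for a displacement of size $t$, by $Ct^{1+\alpha}$ with some $\alpha>0$. We give an elementary proof of their theorem, with $\alpha=1$.

For smooth inclusions the formula goes back to Hettlich and Rundell \cite{HR}. The polygonal case matters for the inverse conductivity problem, where it leads to Lipschitz stability estimates (see \cite{BF}, \cite{D}). Its difficulty is that $\nabla u$ may be unbounded at the vertices. One has to show that the boundary integral converges, and that the vertices contribute no additional term.

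The proof in \cite{BFV} combines the piecewise H\"older gradient estimates of \cite{LN}, \cite{LV} with the bound $|\nabla u|\le Cr^{\omega-1}$, $\omega>1/2$, at distance $r$ from a vertex. This bound comes from the eigenfunction expansion of Bellout, Friedman and Isakov \cite{BFI}. The simplest later proof known to us, and the closest to ours, is that of Beretta, Micheletti, Perotto and Santacesaria \cite{BMPS}, to which Hanke \cite{H} added a quadratic bound for the remainder; both papers work with Neumann data. There a change of variables gives the derivative as a volume integral, which is integrated by parts outside small discs around the vertices. The contribution of the discs is again controlled by \cite{BFI}. The arguments in \cite{BFV2} and \cite{ALS} also rest on expansions at the vertices.

We keep the change of variables and the integration by parts, and remove the analysis of the vertices. Two observations make this possible.
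\begin{enumerate}
\item Applied to a dilation, the change of variables shows that the energies for $T$ and $sT$ differ by $O(|s-1|)$. Since the two triangles are nested, the energy of $u$ in the layer between them is also $O(|s-1|)$. Hence $\nabla u$ is bounded in $L^2$ on suitable dilates of $\der T$, which approach $\der T$ from either side.
\item This gives only weak convergence of traces, but weak convergence is enough. Rellich's identity is bilinear, so we may write it for two different dilates of $u$ and pass to the limit in one factor at a time.
\end{enumerate}
The only regularity theorem we need is that weakly harmonic functions are smooth.

The individual tools are known, and we prove each of them in the form required. The change of variables is standard in shape optimization (\cite{SZ}, \cite{LS}, \cite{BMPS}, \cite{H}). The energy comparison in (1) is the monotonicity inequality of Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{I}. Reflection across a flat interface is used in \cite{FI} and \cite{H}. Rellich's identity \cite{R}, applied on approximating boundaries, is a classical device for Lipschitz domains, and the square integrability of the gradient on a Lipschitz interface was obtained with layer potentials by Escauriaza, Fabes and Verchota \cite{EFV}. Our contribution is the derivation of the formula from (1) and (2).

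Section \ref{section1} fixes the setting and states the theorem. Section \ref{section2} contains the reflection, the change of variables and the layer estimate. Section \ref{section3} completes the proof and deduces the version for the Neumann to Dirichlet map. Section \ref{section4} recovers the application to shape optimization.

\section{Notations, assumptions and main result}\label{section1}
\begin{center}
\textit{Main Assumptions}
\end{center}
Throughout, $\om\subset\RR^2$ is a bounded Lipschitz domain of diameter at most $L$, and $k>0$, $k\ne1$. Functions are real valued, and $H^{1/2}(\der\om)$ carries the trace norm
\[
\|f\|_{H^{1/2}(\der\om)}=\inf\{\|w\|_{H^1(\om)}:\ w|_{\der\om}=f\}.
\]
We fix an open triangle $T^0$ with vertices $P^0=(P_1^0,P_2^0,P_3^0)$. Its angles are at least $\alpha_0>0$, its sides have length at least $\alpha_1>0$, and, for some $d_0>0$,
\begin{equation}\label{inside}
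T^0\subset\om_{d_0}:=\{x\in\om:\ \dist(x,\der\om)\ge d_0\}.
\end{equation}
(In \cite{BFV} condition \eqref{inside} is written for the whole inclusion in the case of polygons, and for the vertices in the case of triangles. The two versions agree if $\om$ is convex. In general \eqref{inside} has to be understood, since otherwise a side could meet $\der\om$.)

For a measurable set $D\subset\om$ let $\sigma_D=1+(k-1)\chi_D$, and let $u_D^f\in H^1(\om)$ solve \eqref{conductivity} with $D$ in place of $T$. The Dirichlet to Neumann map is given by
\[
\langle\Lambda_Df,g\rangle=\int_\om\sigma_D\nabla u_D^f\cdot\nabla u_D^g,\qquad f,g\in H^{1/2}(\der\om).
\]
Given $\vec V=(\vec V_1,\vec V_2,\vec V_3)\in(\RR^2)^3$, let $\Phi^{\vec V}$ be the affine map with $\Phi^{\vec V}(P_i^0)=\vec V_i$. For $|t||\vec V|<d_0/2$ the possibly degenerate triangle $T^t=(I+t\Phi^{\vec V})(T^0)$ has vertices $P^0+t\vec V$ and lies in $\om$. We put
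\[
G(t)=\langle\Lambda_{T^t}f,g\rangle,\qquad u_0=u^f_{T^0},\qquad v_0=u^g_{T^0}.
\]
Superscripts $i$ and $e$ denote restrictions to $T^0$ and to $\om\setminus\overline{T^0}$. On the open sides of $T^0$ their gradients are understood as one-sided limits, which exist by Proposition \ref{reflection}. On these sides $n$ is the outer unit normal, $\tau$ is a unit tangent, $d\ell$ is arc length, and
\[
M_0=\tau\otimes\tau+\tfrac1k\,n\otimes n .
\]

\begin{teo}\label{MainResult}
The traces $\nabla u_0^e$ and $\nabla v_0^e$ belong to $L^2(\der T^0)$. There is a constant $C$, depending only on $L,d_0,\alpha_0,\alpha_1,k$, such that for $|t||\vec V|<d_0/2$
\begin{multline}\label{main}
\left|G(t)-G(0)-t(k-1)\int_{\der T^0}(M_0\nabla u_0^e\cdot\nabla v_0^e)(\Phi^{\vec V}\cdot n)\,d\ell\right|\\
\le C\,t^2|\vec V|^2\,\|f\|_{H^{1/2}(\der\om)}\|g\|_{H^{1/2}(\der\om)}.
\end{multline}
\end{teo}
This is \cite[Theorem 2.1]{BFV} with $\alpha=1$ and with the dependence on $|\vec V|$ made explicit.

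\begin{coro}
The function $G$ is differentiable at $0$, with
\[
G'(0)=(k-1)\int_{\der T^0}(M_0\nabla u_0^e\cdot\nabla v_0^e)(\Phi^{\vec V}\cdot n)\,d\ell .
\]
\end{coro}
Convex polygons are covered by the same proof; see Remark \ref{polygons}.

\section{Preliminary results}\label{section2}
From now on $C$ and $C_0$ denote constants depending only on $L,d_0,\alpha_0,\alpha_1,k$. Until the end of the proof of Theorem \ref{MainResult} we fix $f$ of norm one and write $T=T^0$, $\sigma=\sigma_T$, $u=u_0$. By the Dirichlet principle,
\[
E(D):=\langle\Lambda_Df,f\rangle=\min_{w\in u+H_0^1(\om)}\int_\om\sigma_D|\nabla w|^2 .
\]
In particular $0\le E(D)\le\max\{1,k\}$ for every $D$, and $\|\nabla u\|_{L^2(\om)}\le C$.

We place the origin at the incentre of $T$. The inradius $\rho$ is at least $\frac{\alpha_1}{2}\tan\frac{\alpha_0}{2}$. The cutoff $\eta(x)=\max\{0,1-2\dist(x,T)/d_0\}$ equals $1$ on $\overline T$ and has compact support in $\om$. For every affine map $\Phi:\RR^2\to\RR^2$,
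\begin{equation}\label{cutoff}
\Lip(\eta\Phi)\le C_0\,m,\qquad\text{where } m=\max_i|\Phi(P_i^0)|.
\end{equation}
Indeed $|\Phi|\le m$ on $T\supset B(0,\rho)$, so that $|D\Phi|\le m/\rho$, and $|\Phi|\le m(1+L/\rho)$ on $\om$.

The first proposition is purely qualitative. It gives a meaning to the traces.

\begin{prop}\label{reflection}
The functions $u^i$ and $u^e$ are smooth up to the open sides of $T$, where $\der_\tau u^i=\der_\tau u^e$ and $k\,\der_nu^i=\der_nu^e$.
\end{prop}
\begin{proof}
Let $B$ be a small disc centred on an open side, with coordinates such that $T\cap B=B\cap\{x_2<0\}$. On $B^+=B\cap\{x_2>0\}$ put $u^*(x_1,x_2)=u(x_1,-x_2)$. The function $u-u^*\in H^1(B^+)$ is harmonic and vanishes on $\{x_2=0\}$. Testing the equation with $\varphi\in C_c^\infty(B)$ even in $x_2$ gives $\int_{B^+}\nabla(u+ku^*)\cdot\nabla\varphi=0$. So the odd extension of $u-u^*$ and the even extension of $u+ku^*$ are weakly harmonic in $B$, hence smooth. Both $u$ and $u^*$ are linear combinations of these two functions. On $\{x_2=0\}$ parity gives $\der_1(u-u^*)=0$ and $\der_2(u+ku^*)=0$, which are the stated conditions.
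\end{proof}

For a Lipschitz vector field $h$ on $\RR^2$ with compact support in $\om$, set
\[
A_h=(\dive h)I-Dh-Dh^{\top},\qquad Q(h)=\int_\om\sigma A_h\nabla u\cdot\nabla u .
\]
Clearly $|Q(h)|\le C\Lip(h)$.

\begin{prop}\label{transport}
If $\lambda:=\Lip(h)\le1/2$, then
\[
|E((I+h)(T))-E(T)-Q(h)|\le C\lambda^2 .
\]
\end{prop}
\begin{proof}
The map $\Psi=I+h$ is a bi-Lipschitz bijection of $\RR^2$. It is the identity outside a compact subset of $\om$, so it maps $\om$ onto itself and $w\mapsto w\circ\Psi$ is a bijection of $u+H^1_0(\om)$. Changing variables,
\[
E(\Psi(T))=\min_{z\in H_0^1(\om)}\int_\om\sigma S\,\nabla(u+z)\cdot\nabla(u+z),\qquad S=(\det D\Psi)(D\Psi)^{-1}(D\Psi)^{-\top}.
\]
Since $|Dh|\le\lambda\le1/2$, we have $S\ge\frac13I$, $|S-I|\le C\lambda$ and $|S-I-A_h|\le C\lambda^2$. Because $\int_\om\sigma\nabla u\cdot\nabla z=0$, the integral to be minimized equals
\[
\int_\om\sigma S\nabla u\cdot\nabla u+\int_\om\sigma\bigl(2(S-I)\nabla u\cdot\nabla z+S\nabla z\cdot\nabla z\bigr).
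\]
The first term differs from $E(T)+Q(h)$ by at most $C\lambda^2$. The second vanishes for $z=0$, and its integrand is always at least $-3\sigma|(S-I)\nabla u|^2$. Its minimum therefore lies in $[-C\lambda^2,0]$.
\end{proof}

The next estimate takes the place of all information about the vertices.

\begin{prop}\label{layer}
For $|s-1|\le\varepsilon_0:=\min\{1/2,\,1/(2C_0L)\}$ we have $s\overline T\subset\om$ and
\[
\int_{T\triangle sT}|\nabla u|^2\le C|s-1| .
\]
\end{prop}
\begin{proof}
By \eqref{cutoff}, Proposition \ref{transport} applies to $h(x)=(s-1)\eta(x)x$. Thus $s\overline T=(I+h)(\overline T)\subset\om$ and $|E(sT)-E(T)|\le C|s-1|$. Let $\tilde\sigma=\sigma_{sT}$ and $\tilde u=u^f_{sT}$. Then
\begin{equation}\label{monotone}
\int_\om\frac{\sigma}{\tilde\sigma}(\tilde\sigma-\sigma)|\nabla u|^2\le E(sT)-E(T)\le\int_\om(\tilde\sigma-\sigma)|\nabla u|^2 .
\end{equation}
The right inequality holds because $u$ competes in the minimum defining $E(sT)$. For the left one, note that $\int_\om\sigma\nabla u\cdot\nabla\tilde u=E(T)$, whence
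\[
0\le\int_\om\frac{|\tilde\sigma\nabla\tilde u-\sigma\nabla u|^2}{\tilde\sigma}=E(sT)-2E(T)+\int_\om\frac{\sigma^2}{\tilde\sigma}|\nabla u|^2 .
\]
One of the two triangles contains the other, so $\tilde\sigma-\sigma=\pm|k-1|\chi_{T\triangle sT}$ with a single sign. The claim follows from the left inequality in \eqref{monotone} if the sign is $+$, and from the right one if it is $-$.
\end{proof}

\section{Proof of the main result}\label{section3}
In view of Proposition \ref{transport}, the task is to write $Q(h)$ as a boundary integral. Extend $\nabla u$ by zero outside $\om$ and set
\[
p_s(x)=(\nabla u)(sx).
\]
Dilations act continuously on $L^2$, so $p_s\to\nabla u$ in $L^2(\RR^2)$ as $s\to1$.

\begin{lm}\label{traces}
The traces $\nabla u^i$ and $\nabla u^e$ have norm at most $C$ in $L^2(\der T)$. Moreover $p_s\rightharpoonup\nabla u^i$ weakly in $L^2(\der T)$ along some sequence $s\to1^-$, and $p_s\rightharpoonup\nabla u^e$ along some sequence $s\to1^+$.
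\end{lm}
\begin{proof}
The map $(s,y)\mapsto sy$ is injective on $(0,\infty)\times\der T$ and has Jacobian $s\,y\cdot n\ge s\rho$. For $0<\varepsilon\le\varepsilon_0$, Proposition \ref{layer} gives
\[
\frac\rho2\int_{1-\varepsilon}^{1+\varepsilon}\|p_s\|^2_{L^2(\der T)}\,ds\le\int_{(1+\varepsilon)T\setminus(1-\varepsilon)T}|\nabla u|^2\le C\varepsilon .
\]
Each of the intervals $(1-\varepsilon,1)$ and $(1,1+\varepsilon)$ therefore contains an $s$ with $\|p_s\|_{L^2(\der T)}\le C$. Letting $\varepsilon\to0$, we obtain two bounded sequences in $L^2(\der T)$. By Proposition \ref{reflection} they converge almost everywhere on $\der T$, to $\nabla u^i$ and to $\nabla u^e$ respectively. A bounded sequence in $L^2$ which converges almost everywhere converges weakly to the same limit, and the limit obeys the same bound.
\end{proof}

\begin{lm}\label{boundaryform}
For every Lipschitz field $h$ with compact support in $\om$,
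\[
Q(h)=(k-1)\int_{\der T}(M_0\nabla u^e\cdot\nabla u^e)(h\cdot n)\,d\ell .
\]
\end{lm}
\begin{proof}
Consider the bilinear expression
\[
X(p,q)=(p\cdot q)\,h-(h\cdot p)\,q-(h\cdot q)\,p .
\]
If $p$ and $q$ are gradients of harmonic functions, then $Dp$ and $Dq$ are symmetric and trace free. The terms containing them drop out of $\dive X(p,q)$, which leaves Rellich's identity
\[
\dive X(p,q)=A_hp\cdot q .
\]

For $s<1$ close to $1$, the field $p_s$ is the gradient of $u(sx)/s$, which is harmonic in the neighbourhood $s^{-1}T$ of $\overline T$. For two such values $s$ and $r$ the divergence theorem gives
\[
\int_TA_hp_s\cdot p_r=\int_{\der T}X(p_s,p_r)\cdot n\,d\ell .
\]
Keep $r$ fixed and let $s\to1$ along the first sequence of Lemma \ref{traces}. Afterwards let $r\to1$ along the same sequence. At each step the right side is a fixed bounded linear functional on $L^2(\der T)$ of the factor that varies, so weak convergence suffices. We obtain
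\begin{equation}\label{interior}
\int_TA_h\nabla u\cdot\nabla u=\int_{\der T}X(\nabla u^i,\nabla u^i)\cdot n\,d\ell .
\end{equation}
For $s>1$ close to $1$, multiplication by $s$ sends the compact set $\supp h\setminus T$ into $\om\setminus\overline T$, so $u(sx)/s$ is harmonic near that set. Also $X$ vanishes outside $\supp h$. The same argument, with the second sequence, yields
\begin{equation}\label{exterior}
\int_{\om\setminus T}A_h\nabla u\cdot\nabla u=-\int_{\der T}X(\nabla u^e,\nabla u^e)\cdot n\,d\ell .
\end{equation}

On the open sides write $\nabla u^e=a\tau+bn$. Then $\nabla u^i=a\tau+\frac bkn$ by Proposition \ref{reflection}, and
\begin{align*}
k\,X(\nabla u^i,\nabla u^i)\cdot n&=(ka^2-b^2/k)\,h\cdot n-2ab\,h\cdot\tau,\\
X(\nabla u^e,\nabla u^e)\cdot n&=(a^2-b^2)\,h\cdot n-2ab\,h\cdot\tau .
\end{align*}
The difference of these two lines is $(k-1)(a^2+b^2/k)\,h\cdot n$, and $a^2+b^2/k=M_0\nabla u^e\cdot\nabla u^e$. Adding $k$ times \eqref{interior} to \eqref{exterior} proves the lemma.
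\end{proof}

\begin{proof}[Proof of Theorem \ref{MainResult}]
The traces are square integrable by Lemma \ref{traces}. The expression inside the absolute value in \eqref{main} is thus a well defined symmetric bilinear form in $(f,g)$. By polarization and homogeneity it suffices to bound it when $g=f$ has norm one.

Put $h=t\eta\Phi^{\vec V}$ and $\delta=|t||\vec V|$. Then $(I+h)(T)=T^t$, and $\Lip(h)\le C_0\delta$ by \eqref{cutoff}. By Lemma \ref{boundaryform}, the left side of \eqref{main} equals
\[
|E(T^t)-E(T)-Q(h)| .
\]
If $C_0\delta\le1/2$, this is at most $C\delta^2$ by Proposition \ref{transport}. If $C_0\delta>1/2$, it is at most $\max\{1,k\}+C\delta$, which is again bounded by a constant times $\delta^2$.
\end{proof}

\begin{rem}\label{polygons}
Propositions \ref{reflection}--\ref{layer} and Lemmas \ref{traces}--\ref{boundaryform} hold, with the same proofs, for every convex polygon $T$ with $B(0,\rho)\subset T\subset\om_{d_0}$. The constants then depend on $L,d_0,\rho,k$. To move the vertices $P_1^0,\dots,P_N^0$, let $\Phi^{\vec V}$ be linear on each sector spanned by two consecutive vertices, with $\Phi^{\vec V}(P^0_i)=\vec V_i$. If the sides have length at least $\alpha_1$, then $|\det(P_i^0,P_{i+1}^0)|\ge\rho\alpha_1$, so $\Lip(\eta\Phi^{\vec V})\le C|\vec V|$. For small $|t||\vec V|$ the homeomorphism $I+t\eta\Phi^{\vec V}$, being affine on each side, maps $T$ onto the polygon with vertices $P_i^0+t\vec V_i$. Estimate \eqref{main} follows for such $t$, which gives the extension stated in \cite[Remark 2.3]{BFV}.
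\end{rem}

\begin{coro}\label{frechet}
As a function of the vertices with values in $\mathcal L(H^{1/2}(\der\om),H^{-1/2}(\der\om))$, the Dirichlet to Neumann map is Fr\'echet differentiable at $P^0$. Moreover $\|\Lambda_{T^t}-\Lambda_{T^0}\|\le C|t||\vec V|$ for $|t||\vec V|<d_0/2$.
\end{coro}
\begin{proof}
The integral in \eqref{main} is linear in $\vec V$. By Lemma \ref{traces} it defines an operator of norm at most $C|\vec V|$. Now take the supremum in \eqref{main} over $f$ and $g$ of norm one.
\end{proof}

Let $H_\diamond^{\pm1/2}(\der\om)$ be the subspaces of elements with mean zero. The Neumann to Dirichlet map $\NN_t$ is the inverse of $\Lambda_{T^t}:H_\diamond^{1/2}(\der\om)\to H_\diamond^{-1/2}(\der\om)$. By the Poincar\'e inequality its norm is bounded in terms of $\om$ and $k$.

\begin{teo}\label{MainResult2}
Let $f,g\in H_\diamond^{-1/2}(\der\om)$, and let $u_0,v_0$ now denote the potentials for $T^0$ with Neumann data $f,g$. For $|t||\vec V|<d_0/2$,
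\begin{multline*}
\left|\langle g,(\NN_t-\NN_0)f\rangle-t(1-k)\int_{\der T^0}(M_0\nabla u_0^e\cdot\nabla v_0^e)(\Phi^{\vec V}\cdot n)\,d\ell\right|\\
\le C\,t^2|\vec V|^2\,\|f\|_{H^{-1/2}(\der\om)}\|g\|_{H^{-1/2}(\der\om)},
\end{multline*}
where $C$ may also depend on $\om$.
\end{teo}
\begin{proof}
By symmetry of the Dirichlet to Neumann maps,
\[
\langle g,(\NN_t-\NN_0)f\rangle=-\langle(\Lambda_{T^t}-\Lambda_{T^0})\NN_tf,\NN_0g\rangle .
\]
Corollary \ref{frechet} then shows that $\|\NN_t-\NN_0\|\le C|t||\vec V|$. Replacing $\NN_t$ by $\NN_0$ on the right side therefore causes an error of the permitted size. It remains to apply Theorem \ref{MainResult} to the Dirichlet data $\NN_0f$ and $\NN_0g$.
\end{proof}
In \cite[Theorem 4.6]{BFV} the factor $1-k$ appears with the opposite sign. The correction is noted in \cite{H}.

\section{Application to an optimization problem}\label{section4}
Fix a current $f\in H_\diamond^{-1/2}(\der\om)$ and a measured voltage $u_{meas}\in L^2(\der\om)$ with mean zero. The reconstruction method proposed in \cite{BFV} requires the derivative of the misfit
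\[
\mathcal J(T^t)=\frac12\int_{\der\om}(\NN_tf-u_{meas})^2\,d\ell .
\]

\begin{prop}
Let $u_0$ and $w_0$ be the potentials for $T^0$ with Neumann data $f$ and $g=\NN_0f-u_{meas}$. As $t\to0$,
\[
\mathcal J(T^t)=\mathcal J(T^0)+t(1-k)\int_{\der T^0}(M_0\nabla u_0^e\cdot\nabla w_0^e)(\Phi^{\vec V}\cdot n)\,d\ell+O(t^2).
\]
\end{prop}
\begin{proof}
Expanding the square,
\[
\mathcal J(T^t)-\mathcal J(T^0)=\langle g,(\NN_t-\NN_0)f\rangle+\tfrac12\|(\NN_t-\NN_0)f\|^2_{L^2(\der\om)} .
\]
The last term is $O(t^2)$ because $\|\NN_t-\NN_0\|=O(|t|)$. Theorem \ref{MainResult2} applies to the first.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} Y.~F. Albuquerque, A.~Laurain and K.~Sturm, \emph{A shape optimization approach for electrical impedance tomography with point measurements}, arXiv:1911.06074.

\bibitem{BFI} H.~Bellout, A.~Friedman and V.~Isakov, \emph{Stability for an inverse problem in potential theory}, Trans. Amer. Math. Soc. 332 (1992), 271--296.

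\bibitem{BF} E.~Beretta and E.~Francini, \emph{Global Lipschitz stability estimates for polygonal conductivity inclusions from boundary measurements}, arXiv:1901.01152.

\bibitem{BFV} E.~Beretta, E.~Francini and S.~Vessella, \emph{Differentiability of the Dirichlet to Neumann map under movements of polygonal inclusions with an application to shape optimization}, SIAM J. Math. Anal. 49 (2017), 756--776; arXiv:1606.08129.

\bibitem{BFV2} E.~Beretta, E.~Francini and S.~Vessella, \emph{A transmission problem on a polygonal partition: regularity and shape differentiability}, arXiv:1801.09396.

\bibitem{BMPS} E.~Beretta, S.~Micheletti, S.~Perotto and M.~Santacesaria, \emph{Reconstruction of a piecewise constant conductivity on a polygonal partition via shape optimization in EIT}, J. Comput. Phys. 353 (2018), 264--280; arXiv:1707.08413.

\bibitem{D} T.~Dai, \emph{Lipschitz stability in the simultaneous determination of polygonal inclusions and constant conductivities}, arXiv:2604.27278.

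\bibitem{EFV} L.~Escauriaza, E.~B. Fabes and G.~Verchota, \emph{On a regularity theorem for weak solutions to transmission problems with internal Lipschitz boundaries}, Proc. Amer. Math. Soc. 115 (1992), 1069--1076.

\bibitem{FI} A.~Friedman and V.~Isakov, \emph{On the uniqueness in the inverse conductivity problem with one measurement}, Indiana Univ. Math. J. 38 (1989), 563--579.

\bibitem{H} M.~Hanke, \emph{On the shape derivative of polygonal inclusions in the conductivity problem}, ESAIM Control Optim. Calc. Var. 31 (2025), article 67; arXiv:2402.02793.

\bibitem{HR} F.~Hettlich and W.~Rundell, \emph{The determination of a discontinuity in a conductivity from a single boundary measurement}, Inverse Problems 14 (1998), 67--82.

\bibitem{I} M.~Ikehata, \emph{Size estimation of inclusion}, J. Inverse Ill-Posed Probl. 6 (1998), 127--140.

\bibitem{KSS} H.~Kang, J.~K. Seo and D.~Sheen, \emph{The inverse conductivity problem with one measurement: stability and estimation of size}, SIAM J. Math. Anal. 28 (1997), 1389--1405.

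\bibitem{LS} A.~Laurain and K.~Sturm, \emph{Distributed shape derivative via averaged adjoint method and applications}, ESAIM Math. Model. Numer. Anal. 50 (2016), 1241--1267.

\bibitem{LN} Y.~Y. Li and L.~Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{LV} Y.~Y. Li and M.~Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{R} F.~Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. 46 (1940), 635--636.

\bibitem{SZ} J.~Soko{\l}owski and J.-P. Zol\'esio, \emph{Introduction to Shape Optimization: Shape Sensitivity Analysis}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
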